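\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dCF}{C_{{\downarrow}\mathsf F}}
\newcommand{\IR}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\sk}{{s^\frown k}}

\begin{document}

\title[Lusin and Suslin function spaces: a short proof]{A short proof of the Banakh--Wang theorem on Lusin and Suslin function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banakh and Wang related the Lusin and Suslin properties of the function spaces $C_p(X)$, $C_k(X)$ and $\dCF(X)$ to representations of a Tychonoff space $X$ as a quotient of a $\sigma$-compact metrizable space. We give a short self-contained proof of their main theorem. A function is coded by recording which basic sets it sends into which rational segments, and these codes form a $G_\delta$-set in the Cantor cube. The same argument shows that $\dCF(X)$ is $F_\sigma$-Lusin for every $\sigma$-compact metrizable space $X$, which answers a question of Banakh and Wang.
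\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of \cite{BW}, which concerns three topologies on the set $C(X)$ of continuous real-valued functions on a space $X$. Throughout, $X$ is a Tychonoff space, and we leave aside the trivial case $X=\emptyset$.

Given a nonempty compact set $K\subset X$, a nonempty open set $U\subset X$ and $r\in\IR$, put
\begin{gather*}
\lceil K;r\rceil=\{f\in C(X):\max f(K)<r\},\qquad \lfloor K;r\rfloor=\{f\in C(X):\min f(K)>r\},\\
\lceil U;r\rfloor=\{f\in C(X):\sup f(U)>r\}.
\end{gather*}
For $K=\{x\}$ we write $\lceil x;r\rceil$ and $\lfloor x;r\rfloor$. The set $C(X)$ is denoted by
\begin{itemize}
\item $C_k(X)$ when it carries the \emph{compact-open topology}, generated by all $\lceil K;r\rceil$ and $\lfloor K;r\rfloor$;
\item $C_p(X)$ when it carries the \emph{pointwise topology}, generated by all $\lceil x;r\rceil$ and $\lfloor x;r\rfloor$;
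\item $\dCF(X)$ when it carries the \emph{Fell hypograph topology}, generated by all $\lceil K;r\rceil$ and $\lceil U;r\rfloor$.
\end{itemize}
Since $\lceil U;r\rfloor=\bigcup_{x\in U}\lfloor x;r\rfloor$, the compact-open topology is finer than the other two.

We follow the terminology of \cite{BW}. Finite Boolean combinations of open sets are called \emph{constructible}. Countable unions and countable intersections of constructible sets are called \emph{$C_\sigma$-sets} and \emph{$C_\delta$-sets}, respectively, and countable unions of $C_\delta$-sets are \emph{$C_{\delta\sigma}$-sets}. A space $Y$ is
\begin{itemize}
\item \emph{Suslin} if some Polish space maps continuously onto $Y$;
\item \emph{Lusin} if this map can be chosen bijective;
\item \emph{$\Gamma$-Lusin}, where $\Gamma$ is a Borel class, if the bijection can be chosen to send open sets to sets of class $\Gamma$ in $Y$.
\end{itemize}

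A family $\cN$ of subsets of a space is a \emph{network} if every open set is a union of members of $\cN$. It is a \emph{$k$-network} if, whenever a compact set $K$ lies in an open set $U$, we have $K\subset\bigcup\F\subset U$ for some finite $\F\subset\cN$. Regular spaces with a countable $k$-network are called \emph{$\aleph_0$-spaces}. Suslin spaces and $\aleph_0$-spaces have countable networks, so they are hereditarily separable and hereditarily Lindel\"of.

Finally, $X$ is \emph{$F_\sigma$-quotient} if it is the image of a $\sigma$-compact metrizable space under a quotient map, and \emph{$G$-quotient} if it is such an image of a locally compact separable metrizable space.

Christensen \cite{Chr} showed that a separable metrizable space $X$ is $\sigma$-compact exactly when $C_p(X)$ is Suslin. Calbrix \cite{Cal} removed metrizability from one half of this result.

\begin{theorem}[Calbrix]\label{t:Cal}
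Every Tychonoff space $X$ with Suslin $C_p(X)$ is $\sigma$-compact.
\end{theorem}

For $\sigma$-compact metrizable $X$ more is known. Okunev \cite{Ok} proved that the restrictions of continuous functions to a dense subspace of $X$ form a $K_{\sigma\delta}$-space in the pointwise topology. Carroy, Pequignot and Vidny\'anszky \cite[\S3.2]{CPV} obtained a standard Borel structure on $C(X)$ from moduli of continuity and Suslin's theorem. The theorem we are going to prove, \cite[Theorem~1.7]{BW}, also covers quotient spaces and the other two topologies, and it bounds the Borel classes involved.

\begin{theorem}[Banakh, Wang]\label{t:main}
The following properties of a Tychonoff space $X$,
\begin{enumerate}
\item $X$ is $G$-quotient,
\item $C_k(X)$ is Polish,
\item $\dCF(X)$ is $C_\sigma$-Lusin,
\smallskip
\item $X$ is $F_\sigma$-quotient,
\item $C_p(X)$ and $C_k(X)$ are $F_\sigma$-Lusin, and $\dCF(X)$ is $C_{\delta\sigma}$-Lusin,
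\smallskip
\item $X$ is an $\aleph_0$-space and $C_p(X)$ is Lusin,
\item $C_k(X)$ is Lusin,
\item $\dCF(X)$ is Lusin,
\smallskip
\item $X$ is an $\aleph_0$-space and $C_p(X)$ is Suslin,
\item $C_k(X)$ is Suslin,
\item $\dCF(X)$ is Suslin,
\smallskip
\item $X$ is $\sigma$-compact,
\end{enumerate}
are related by the implications
$$(3)\Leftarrow(2)\Leftrightarrow(1)\Ra(4)\Ra(5)\Ra(6)\Leftrightarrow(7)\Leftrightarrow(8)\Ra(9)\Leftrightarrow(10)\Leftrightarrow(11)\Ra(12).$$
\end{theorem}

The only earlier proof known to us is the one in \cite{BW}. Most of its work goes into $(4)\Ra(5)$. There a function is coded by its values on a countable dense set and its least modulus of continuity, and the coding is verified through eleven claims and a series of metric estimates. We replace this construction by the next theorem, whose proof needs no metric on $M$, no dense set and no modulus.

Let $\I$ be the family of all segments $[a,b]\subset\IR$ with rational $a<b$. For $A\subset X$ and $I\in\I$ put
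$$[A;I]=\{f\in C(X):f(A)\subset I\}.$$

\begin{theorem}\label{t:Polish}
Let $q:M\to X$ be a quotient map of a $\sigma$-compact metrizable space $M$ onto $X$, and let $\B$ be a countable base of $M$. Then the sets $[q(B);I]$, where $B\in\B$ and $I\in\I$, form a subbase of a Polish topology on $C(X)$.
\end{theorem}

Describing a continuous function by pairs of neighborhoods is an old device; see the codes in \cite[\S II.6]{Sim} and the maximal consistent sets of domain theory \cite{Scott}. The point here is that maximality makes the code unique, while $\sigma$-compactness makes the set of codes a $G_\delta$-set.

Theorem~\ref{t:Polish} is proved in Section~\ref{s:Polish} and Theorem~\ref{t:main} in Section~\ref{s:main}. The sets $[A;I]$ also give both chains of equivalences in Theorem~\ref{t:main} at once (Lemma~\ref{l:transfer}). Lemma~\ref{l:network} and Section~\ref{s:classical} supply short proofs of the classical results that \cite{BW} takes from the literature, Theorem~\ref{t:Cal} among them. As a result, we quote only textbook facts from \cite{Eng} and \cite{Ke}.

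Theorem~\ref{t:Polish} also sharpens \cite[Corollary~1.8]{BW} and answers \cite[Problem~1.9]{BW} affirmatively.

\begin{corollary}\label{c:metr}
For a metrizable space $X$, these three conditions are equivalent:
\begin{enumerate}
\item[(i)] $X$ is $\sigma$-compact;
\item[(ii)] each of the spaces $C_p(X)$, $C_k(X)$, $\dCF(X)$ is $F_\sigma$-Lusin;
\item[(iii)] at least one of these spaces is Suslin.
\end{enumerate}
\end{corollary}

The following example, verified in Section~\ref{s:ex}, shows that this improvement does not extend to quotient spaces. In particular, $C_\sigma$ cannot be replaced by $F_\sigma$ in Theorem~\ref{t:main}(3).

\begin{example}\label{ex}
The Arens space $X$ is $G$-quotient, but $\dCF(X)$ is not $F_\sigma$-Lusin.
\end{example}

\section{Some results on $k$-networks and the sets $[A;I]$}\label{s:sets}

The computations in our first lemma are of the same kind as those in \cite[\S4]{BW}.

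\begin{lemma}\label{l:class}
For $A\subset X$ and $I\in\I$ the set $[A;I]$ is closed in $C_p(X)$. In $\dCF(X)$ it is a $C_\delta$-set if $A$ is separable, and it is closed if $A$ is open.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $I=[a,b]$ and assume that $A\neq\emptyset$. The set
\begin{equation}\label{eq:lower}
\{f\in C(X):f\ge a\text{ on }A\}=C(X)\setminus\bigcup_{x\in A}\lceil x;a\rceil
\end{equation}
is closed in $\dCF(X)$, and $[A;I]$ is its intersection with $\{f\in C(X):f\le b\text{ on }A\}$. The latter set equals $\bigcap_{x\in D}\bigcap_{n\in\w}\lceil x;b+2^{-n}\rceil$ for any dense $D\subset A$, and it equals $C(X)\setminus\lceil A;b\rfloor$ if $A$ is open.
\end{proof}

The next lemma and Lemma~\ref{l:network} use arguments of Michael \cite{Mi}.

\begin{lemma}\label{l:finer}
Let $\cN$ be a $k$-network in $X$. A topology on $C(X)$ containing all the sets $[N;I]$, where $N\in\cN$ and $I\in\I$, is finer than the compact-open topology.
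\end{lemma}

\begin{proof}
Let $f\in W$, where $W$ is $\lceil K;r\rceil$ or $\lfloor K;r\rfloor$. Choose $I\in\I$ that misses $r$ and contains $f(K)$ in its interior. There is a finite $\F\subset\cN$ with $K\subset\bigcup\F\subset f^{-1}(I)$. Then $f\in\bigcap_{N\in\F}[N;I]\subset[K;I]\subset W$.
\end{proof}

As in \cite[Theorem~3.4]{BW}, we shall use the fact that countably many Borel subsets of a Polish space become open in some finer Polish topology \cite[13.1 and 13.3]{Ke}.

\begin{lemma}\label{l:transfer}
Let $X$ be an $\aleph_0$-space. If $C_p(X)$ or $\dCF(X)$ is Lusin (Suslin), then $C_k(X)$ is Lusin (Suslin).
\end{lemma}

\begin{proof}
Let $\xi$ be a continuous bijection (surjection) from a Polish space $Z$ onto $C_p(X)$ or $\dCF(X)$, and let $\cN$ be a countable $k$-network in $X$. Every $N\in\cN$ is separable, so the countably many sets $\xi^{-1}([N;I])$ are Borel by Lemma~\ref{l:class}. Pass to a finer Polish topology on $Z$ in which they are open. By Lemma~\ref{l:finer}, the map $\xi:Z\to C_k(X)$ is now continuous.
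\end{proof}

For the Fell hypograph topology, the following fact is due to McCoy and Ntantu \cite{McN}.

\begin{lemma}\label{l:network}
If $\dCF(X)$ has a countable network, then $X$ is an $\aleph_0$-space. If $C_p(X)$ has a countable network, then so does $X$.
\end{lemma}

\begin{proof}
To each member $N$ of the given network assign the set $N^*=\{x\in X:f(x)<1\text{ for all }f\in N\}$. Let $U\subset X$ be open and let $K\subset U$ be a nonempty compact set (a singleton in the case of $C_p(X)$). Take $f\in C(X)$ equal to $0$ on $K$ and to $1$ outside $U$, and then a member $N$ of the network with $f\in N\subset\lceil K;1\rceil$. We get $K\subset N^*\subset U$. So the sets $N^*$ form a $k$-network in the first case and a network in the second.
\end{proof}

\section{A Polish topology for functions on an $F_\sigma$-quotient space}\label{s:Polish}

We begin with a property of quotient maps that goes back to Michael \cite{Mi}; compare \cite[Claim~5.3]{BW}. The proof below is the usual argument for compact subsets of a direct limit.

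\begin{lemma}\label{l:quot}
Let $q:M\to X$ be a quotient map onto $X$, let $K\subset X$ be compact, and let $(U_n)_{n\in\w}$ be open sets in $M$ covering $q^{-1}(K)$. Then $K\subset q(U_0\cup\dots\cup U_n)$ for some $n$. Consequently, $\{q(B):B\in\B\}$ is a $k$-network in $X$ for every countable base $\B$ of $M$.
\end{lemma}

\begin{proof}
Suppose that for every $n$ there is a point $x_n\in K\setminus q(U_0\cup\dots\cup U_n)$. The set $S=\{x_n:n\in\w\}$ has finite intersection with each $q(U_n)$, and it is infinite because the sets $q(U_n)$ cover $K$.

Let $A\subset S$. The trace of $q^{-1}(A)$ on $U_n$ is the trace of finitely many fibers of $q$, so it is closed in $U_n$. Its trace on $M\setminus q^{-1}(K)$ is empty. These open sets cover $M$, so $q^{-1}(A)$ is closed in $M$, and $A$ is closed in $X$. Thus $S$ is an infinite closed discrete subset of the compact set $K$, which is impossible.

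For the last assertion, given an open set $U\supset K$, apply the first one to the members of $\B$ contained in $q^{-1}(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Polish}]
Let $T=\B\times\I$. We say that two pairs $(B,I),(B',I')\in T$ \emph{clash} if $q(B)\cap q(B')\ne\emptyset$ and $I\cap I'=\emptyset$. Let $P$ consist of all sets $p\subset T$ such that
\begin{itemize}
\item[(a)] a pair belongs to $p$ if and only if it clashes with no element of $p$;
\item[(b)] for all $n\in\w$ and $z\in M$ there is $(B,I)\in p$ with $z\in B$ and $\operatorname{diam}I<2^{-n}$.
\end{itemize}
We regard $P$ as a subspace of the Cantor cube $2^T$. For $t\in T$ let $W_t$ be the clopen set $\{p\in 2^T:t\in p\}$.

\begin{claim}\label{cl:Gdelta}
The space $P$ is Polish, and the sets $P\cap W_t$, $t\in T$, form its subbase.
\end{claim}

\begin{proof}
Consider the open set $O_t=\bigcup\{W_{t'}:t'\text{ clashes with }t\}$. Condition (a) says that for every $t$ the point $p$ lies in $(W_t\setminus O_t)\cup(O_t\setminus W_t)$. This union of a closed and an open set is a $G_\delta$-set.

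Next, fix $n\in\w$ and a compact set $C\subset M$. If $p$ satisfies (b) for this $n$ and all $z\in C$, then so does a finite subset of $p$. Hence the set of such $p$ is open. Since $M$ is $\sigma$-compact, (b) also defines a $G_\delta$-set. Therefore $P$ is a $G_\delta$-set in $2^T$, and so it is Polish.

The sets $W_t$ and their complements form a subbase of $2^T$. On $P$ the complements are not needed, because $P\setminus W_t=P\cap O_t$.
\end{proof}

\begin{claim}\label{cl:bij}
The formula $c(f)=\{(B,I)\in T:f(q(B))\subset I\}$ defines a bijection $c:C(X)\to P$.
\end{claim}

\begin{proof}
Let $f\in C(X)$. The set $c(f)$ satisfies (b) by the continuity of $f\circ q$, and no two of its elements clash. If $(B,I)\notin c(f)$, pick $z\in B$ with $f(q(z))\notin I$. By (b), there is $(B',I')\in c(f)$ with $z\in B'$ and with $I'$ so short that it misses $I$. This pair clashes with $(B,I)$. Hence (a) holds and $c(f)\in P$.

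Now let $p\in P$. For $x\in X$ consider all segments $I$ such that $x\in q(B)$ for some $(B,I)\in p$. They meet pairwise by (a), and there are arbitrarily short ones by (b). So they have exactly one common point, which we call $f(x)$. Thus $f$ is the unique function on $X$ with $f(q(B))\subset I$ for all $(B,I)\in p$. By (b), the function $f\circ q$ is continuous, and so is $f$, since $q$ is quotient. Finally, $p\subset c(f)$, so an element of $c(f)$ clashes with no element of $p$ and belongs to $p$ by (a). Therefore $p$ has exactly one preimage under $c$, namely $f$.
\end{proof}

Since $c^{-1}(W_{(B,I)})=[q(B);I]$, the two claims prove the theorem.
\end{proof}

\begin{corollary}\label{c:Lusin}
If $X$ is $F_\sigma$-quotient, then $C_p(X)$ and $C_k(X)$ are $F_\sigma$-Lusin and $\dCF(X)$ is $C_{\delta\sigma}$-Lusin. If $X$ is $\sigma$-compact and metrizable, then $\dCF(X)$ is $F_\sigma$-Lusin as well.
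\end{corollary}

\begin{proof}
Let $\tau$ be the Polish topology from Theorem~\ref{t:Polish}. By Lemmas~\ref{l:quot} and \ref{l:finer}, it is finer than the compact-open topology. So the identity map of $(C(X),\tau)$ onto each of the three function spaces is continuous.

Every $\tau$-open set is a countable union of finite intersections of sets $[q(B);I]$, and each $q(B)$ is separable. By Lemma~\ref{l:class}, these finite intersections are closed in $C_p(X)$, hence also in $C_k(X)$, and they are $C_\delta$-sets in $\dCF(X)$. If $X$ is $\sigma$-compact and metrizable, take $q$ to be the identity map of $X$. Then each $q(B)$ is open, so the intersections are closed in $\dCF(X)$ too.
\end{proof}

\section{Two classical results}\label{s:classical}

The first result is a reformulation of \cite[Corollary~5.2.5]{McNbook}. Its proof combines standard arguments of Arens \cite{Ar} and Klee \cite{Klee}.

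\begin{lemma}\label{l:G}
The space $C_k(X)$ is Polish if and only if $X$ is $G$-quotient.
\end{lemma}

\begin{proof}
Let $q:M\to X$ be a quotient map onto $X$, where $M$ is locally compact, separable and metrizable. Cover $M$ by an increasing sequence of open sets $U_n$ with compact closures. By Lemma~\ref{l:quot}, every compact subset of $X$ lies in some $K_n=q(\overline{U_n})$, so the seminorms $\max_{K_n}|f|$ generate the topology of $C_k(X)$. A Cauchy sequence converges uniformly on each $K_n$ to a function $f$. Then $f\circ q$ is continuous on each $U_n$, so $f\in C(X)$. Thus $C_k(X)$ is completely metrizable, and it is separable by Corollary~\ref{c:Lusin}.

Conversely, let $C_k(X)$ be Polish. This topological vector space is complete. Indeed, it is a dense $G_\delta$-set in its completion, so by Baire's theorem it meets each of its cosets there.

Choose a base at zero of the form $H_n=\{f:|f|<\varepsilon_n\text{ on }K_n\}$, where $K_0\subset K_1\subset\cdots$ are compact. For a compact $K\subset X$ there is $n$ such that $|f|<1$ on $K$ for all $f\in H_n$, and complete regularity then forces $K\subset K_n$. By Lemma~\ref{l:network}, $X$ has a countable network, so each $K_n$ is metrizable \cite[3.1.19]{Eng}. It remains to show that the natural surjection $\bigoplus_{n\in\w}K_n\to X$ is quotient.

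Suppose that $A\cap K_n$ is closed for every $n$, and let $x\in X\setminus A$. We may assume that $x\in K_0$. Take $f_0\in C(X)$ with $f_0(x)=1$ and $f_0=0$ on $A\cap K_0$. Continuous functions on compact subsets of $X$ extend over $X$, so we can choose inductively $f_{n+1}\in C(X)$ equal to $f_n$ on $K_n$ and to $0$ on $A\cap K_{n+1}$. The sequence $(f_n)$ is Cauchy in $C_k(X)$, and its limit $f\in C(X)$ satisfies $f(x)=1$ and $f=0$ on $A$. Hence $x\notin\overline A$, and $A$ is closed.
\end{proof}

The second result is Calbrix's theorem. The tree of open sets used below is modeled on the proof of Christensen's characterization of Polish spaces by their compact subsets \cite[Chapter~3]{Chr}. We apply the idea directly to functions.

\begin{proof}[Proof of Theorem~\ref{t:Cal}]
Fix a continuous surjection $\xi:\w^\w\to C_p(X)$, see \cite[7.9]{Ke}. By Lemma~\ref{l:network}, $X$ is hereditarily Lindel\"of, and in particular normal. For $s\in\w^{<\w}$ call an open set $V\subset X$ \emph{$s$-dominated} if every nonnegative $f\in C(X)$ vanishing outside $V$ satisfies $f\le\xi(\alpha)$ for some $\alpha\in\w^\w$ extending $s$. Let $G_s$ be the union of all $s$-dominated sets, and put $L_s=G_s\setminus\bigcup_{k\in\w}G_\sk$.

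\begin{claim}\label{cl:cover}
The sets $L_s$ cover $X$.
\end{claim}

\begin{proof}
Note that $G_\emptyset=X$. So if $x\in X$ lies in no $L_s$, there is $\alpha\in\w^\w$ with $x\in G_{\alpha{\restriction}n}$ for all $n$. By complete regularity, for each $n$ there is $\alpha_n$ extending $\alpha{\restriction}n$ with $\xi(\alpha_n)(x)\ge n$. Since $\alpha_n\to\alpha$, this contradicts the continuity of $\xi$.
\end{proof}

\begin{claim}\label{cl:compact}
If $V$ is $s$-dominated and $F\subset V\cap L_s$ is closed in $X$, then $F$ is compact.
\end{claim}

\begin{proof}
Otherwise the Lindel\"of space $F$ contains an infinite closed discrete set, and Tietze's theorem gives $h\in C(X)$ that is unbounded above on $F$. For each $k\in\w$ the open set $V_k=\{x\in V:h(x)>k\}$ meets $L_s$, so it is not $\sk$-dominated. Let a nonnegative function $f_k\in C(X)$ vanishing outside $V_k$ witness this.

The family $(V_k)_{k\in\w}$ is locally finite in $X$, so $f=\sum_k f_k$ is continuous. It vanishes outside $V$, hence $f\le\xi(\alpha)$ for some $\alpha$ extending $s$. But $\alpha$ extends $\sk$ for some $k$, and $f_k\le\xi(\alpha)$ contradicts the choice of $f_k$.
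\end{proof}

As $X$ is regular and hereditarily Lindel\"of, $G_s$ is a countable union of closed subsets of $X$, each contained in an $s$-dominated set. Their intersections with the closed set $X\setminus\bigcup_k G_\sk$ cover $L_s$ and are compact by Claim~\ref{cl:compact}. By Claim~\ref{cl:cover}, $X$ is $\sigma$-compact.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

The equivalence $(1)\Leftrightarrow(2)$ is Lemma~\ref{l:G}, the implication $(4)\Ra(5)$ is Corollary~\ref{c:Lusin}, and $(9)\Ra(12)$ follows from Theorem~\ref{t:Cal}. The implications $(1)\Ra(4)$ and $(5)\Ra(7)\Ra(10)$ hold by definition.
\smallskip

$(2)\Ra(3)$ As in \cite{BW}, consider the identity map $C_k(X)\to\dCF(X)$, which is a continuous bijection. In $\dCF(X)$ the sets $\lceil K;r\rceil$ are open, and the sets
$$\lfloor K;r\rfloor=\bigcup_{n\in\w}\{f\in C(X):f\ge r+2^{-n}\text{ on }K\}$$
are of type $F_\sigma$ by \eqref{eq:lower}. Every open subset of the Polish space $C_k(X)$ is a countable union of finite intersections of such sets, so it is a $C_\sigma$-set in $\dCF(X)$.
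\smallskip

$(6)\Leftrightarrow(7)\Leftrightarrow(8)$ and $(9)\Leftrightarrow(10)\Leftrightarrow(11)$ If $C_k(X)$ is Lusin (Suslin), then so are $C_p(X)$ and $\dCF(X)$, whose topologies are coarser. If $\dCF(X)$ is Suslin, then $X$ is an $\aleph_0$-space by Lemma~\ref{l:network}. So $X$ is an $\aleph_0$-space under each of the six conditions, and Lemma~\ref{l:transfer} gives the remaining implications.\qed
\smallskip

\begin{proof}[Proof of Corollary~\ref{c:metr}]
Corollary~\ref{c:Lusin} gives (i)$\Ra$(ii), and (ii)$\Ra$(iii) is trivial. The implication (iii)$\Ra$(i) follows from Theorem~\ref{t:Cal} and from $(10)\Leftrightarrow(11)\Ra(12)$ in Theorem~\ref{t:main}.
\end{proof}

\section{Verifying Example~\ref{ex}}\label{s:ex}

The Arens space is the set $X=\{\infty\}\cup\w\cup(\w\times\w)$ with the quotient topology coming from the topological sum of the convergent sequences $S=\w\cup\{\infty\}$ and $S_n=(\{n\}\times\w)\cup\{n\}$, $n\in\w$, whose limits are $\infty$ and $n$. It is a $G$-quotient Tychonoff space. Each $S_n$ is clopen in $X$, and $\w\times\w$ is a dense set of isolated points. By Lemma~\ref{l:quot}, every compact subset of $X$ lies in some $K_m=S\cup S_0\cup\dots\cup S_m$.

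Suppose that $\dCF(X)$ is $F_\sigma$-Lusin. Then its open subset $\lceil\infty;0\rceil$ is a countable union of closed sets. Since $C_k(X)$ is Polish, one of these sets, say $F$, has nonempty interior in $C_k(X)$. So there are $g\in C(X)$ and $m\in\w$ such that $F$ contains every $f\in C(X)$ that agrees with $g$ on $K_m$.

Let $h\in C(X)$ be equal to $g$ on $S_0\cup\dots\cup S_m$ and to $\max\{g,0\}$ elsewhere. For a finite set $E\subset\w\times\w$ let $f_E\in C(X)$ be equal to $h$ on $E$ and to $g$ elsewhere. Then $f_E\in F$ and $f_E\le h$, so $f_E$ lies in every set $\lceil K;r\rceil$ containing $h$. If $h\in\lceil U;r\rfloor$, then $h>r$ at some isolated point of $U$, and $f_E\in\lceil U;r\rfloor$ as soon as $E$ contains this point. Hence every neighborhood of $h$ in $\dCF(X)$ meets $F$. Therefore $h\in F\subset\lceil\infty;0\rceil$, which contradicts $h(\infty)\ge0$.

\end{document}
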